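\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
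\newcommand{\Mod}{\mathrm{Mod}^1(\fS)}

\begin{document}

\title{Relative crystalline representations and $p$-divisible groups for arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field and ramification index $e$, and let $R$ be a relative base ring over $\cO_K$. With no restriction on $p$ or $e$, we prove that every crystalline $\Q_p$-representation $V$ of $\pi_1^{\text{\'et}}(\mathrm{Spec}\,R[\frac1p])$ with Hodge-Tate weights in $[0,1]$ satisfies $V\oplus V_p(H)\cong V_p(G)$ for some $p$-divisible groups $G$ and $H$ over $R$. One can take $H=0$ for all $V$ if and only if $e\le p-1$ or $\dim R=1$.
\end{abstract}

\section{Introduction}

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and a totally ramified extension $K$ of $W(k)[\frac1p]$ of degree $e$. By a theorem of Kisin \cite[Corollary 2.2.6]{Kis}, the crystalline representations of $\mathrm{Gal}(\overline K/K)$ with Hodge-Tate weights in $[0,1]$ are the rational Tate modules $V_p(G)=T_p(G)[\frac1p]$ of $p$-divisible groups over $\cO_K$.

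Now let $R=R_0\otimes_{W(k)}\cO_K$ be a base ring as in Section \ref{sec:base}, for example $\cO_K\langle t_1^{\pm1},\dots,t_m^{\pm1}\rangle$ or $\cO_K[\![s_1,\dots,s_m]\!]$. Put $\cG_R=\pi_1^{\text{\'et}}(\mathrm{Spec}\,R[\frac1p])$. By a \emph{lattice} we mean a continuous representation of $\cG_R$ on a finite free $\Z_p$-module. The following is known.

\begin{thm}\label{thm:known}
If $e\le p-1$ or $\dim R=1$, then every crystalline lattice with Hodge-Tate weights in $[0,1]$ is the Tate module of a $p$-divisible group over $R$.
\end{thm}

The case $\dim R=1$ is due to Brinon and Trihan \cite{BT}. The case $e<p-1$ is the main theorem of Liu and Moon \cite{LM}, under mild further conditions on $R$. The range $e\le p-1$ follows from \cite{BT} and the purity theorems of Vasiu-Zink \cite{VZ} and Gabber-Vasiu \cite[Corollary 1]{GV}.

For larger $e$ the statement fails, as Du, Liu, Moon and Shimizu \cite[\S3.5]{DLMS} deduced from an example in \cite{VZ}. They, and independently Guo and Reinecke \cite{GR}, describe crystalline lattices over smooth bases by prismatic $F$-crystals which need not be locally free. The example in \cite{VZ} is produced by an isogeny over a punctured spectrum, so it does not decide whether Theorem \ref{thm:known} survives after inverting $p$. Our main theorem is a version which holds for all $p$ and $e$.

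\begin{thm}\label{thm:main}
Let $T$ be a crystalline lattice with Hodge-Tate weights in $[0,1]$, and let $n=\dim R$.
\begin{enumerate}
\item There are $p$-divisible groups $G$ and $H$ over $R$ and a $\cG_R$-equivariant isomorphism
\[
T[\tfrac1p]\oplus V_p(H)\cong V_p(G).
\]
\item There are $p$-divisible groups $G_0,\dots,G_{n-1}$ over $R$ and an exact sequence of lattices
\[
0\to T\to T_p(G_0)\to\cdots\to T_p(G_{n-1})\to0 .
\]
\end{enumerate}
\end{thm}

These groups are defined over $R$ itself: no localization, covering or blow-up is made. We also determine when the summand $V_p(H)$ can be omitted. In particular, the rational form of Theorem \ref{thm:known} is false in every case not covered by that theorem.

\begin{thm}\label{thm:sharp}
Let $R$ be any base ring with $e\ge p$ and $\dim R\ge2$. There is a $6$-dimensional crystalline $\Q_p$-representation of $\cG_R$ with Hodge-Tate weights in $[0,1]$ which is not isomorphic to $V_p(G)$ for any $p$-divisible group $G$ over $R$. If $e>p$, or if $R_0$ is a complete local ring, there is also one of dimension $4$.
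\end{thm}

\begin{cor}\label{cor:karoubi}
The functor $V_p$ identifies the category of crystalline $\Q_p$-representations of $\cG_R$ with Hodge-Tate weights in $[0,1]$ with the idempotent completion of the isogeny category of $p$-divisible groups over $R$. The isogeny category itself is abelian if and only if $e\le p-1$ or $\dim R=1$.
\end{cor}

The proof of Theorem \ref{thm:main} has three steps. We first attach to $T$ a reflexive Kisin module with descent datum, by the intersection method of \cite{LM} and \cite{DLMS}. By the theorem of Ansch\"utz and Le Bras \cite{ALB}, the projective objects of this kind correspond to $p$-divisible groups.

The second and main step shows that every such module is a quotient of a free one. This is analogous to Raynaud's Zariski-local embedding theorem \cite[Th\'eor\`eme 3.1.1]{BBM} and to its pro-\'etale-local version for $F$-gauges, due to Madapusi and Mondal \cite{MM}. The difficulty over $R$ is to lift the connection. As in \cite{Vas} and \cite{LM}, this leads to Artin-Schreier equations, which need not have solutions over the base. We avoid them by adding a constant supersingular module and mixing it with the given one, using the coordinates $t_i$, so that the problem becomes a contraction.

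Finally, a short homological argument splits the resulting resolution up to isogeny. Theorem \ref{thm:sharp} is proved in Section \ref{sec:isog} by an explicit construction.

\subsection{Notations}
Write $W=W(k)$. All Frobenius lifts on rings are denoted by $\vp$, and $f^*$ denotes extension of scalars along a ring map $f$. For a linear map $F:\vp^*N\to N$, we write $\vp_N(x)=F(1\otimes x)$ for the associated semilinear map. The cyclotomic character has Hodge-Tate weight $1$.

\section{Crystalline representations and \'etale $\vp$-modules}

\subsection{Base rings}\label{sec:base}

Let $R_0$ be a domain obtained from $W\langle t_1^{\pm1},\dots,t_m^{\pm1}\rangle$ in finitely many steps, each of which is a $p$-completed \'etale extension, a $p$-completed localization, or a completion along an ideal containing $p$. We call $R=R_0\otimes_W\cO_K$ a \emph{base ring}. This is the class of \cite[\S2.1]{DLMS}, and it contains the rings of \cite{LM}.

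The ring $R_0$ is $p$-complete, $p$-torsion free and regular of finite dimension. It is $p$-adically formally \'etale over $W[t_1^{\pm1},\dots,t_m^{\pm1}]$, and $R_0/p$ is a regular domain with $p$-basis $t_1,\dots,t_m$. We use the Frobenius lift with $\vp(t_i)=t_i^p$. The derivations $\partial_i=t_i\,\partial/\partial t_i$ then satisfy $\partial_i\vp=p\vp\partial_i$. Let $\cO_{L_0}$ be the $p$-adic completion of $R_{0,(p)}$. Then $\cO_L=\cO_{L_0}\otimes_W\cO_K$ is again a base ring.

Crystalline representations are those of \cite{Bri}. We need only the following facts. Being crystalline with weights in $[0,1]$ passes to subrepresentations \cite[\S8.4]{Bri} and to the restriction to $\cG_{\cO_L}$. Tate modules of $p$-divisible groups over $R$ have this property \cite[\S5]{Kim}. Conversely, over $\cO_L$ every lattice with this property is a Tate module (\cite[Theorem 6.10]{BT}; see also \cite[\S\S3.4--3.5]{DLMS}, where $p=2$ is allowed).

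\subsection{\'Etale $\vp$-modules and Kisin modules}

Let $\fS=R_0[\![u]\!]$ with $\vp(u)=u^p$. The map $\vp:\fS\to\fS$ is finite free. Let $E\in W[u]$ be the Eisenstein polynomial of a uniformizer $\varpi$ of $K$, scaled by a unit so that $E(0)=p$. Put $\fa=(p,u)$, and write $N_\circ=N/uN$ for an $\fS$-module $N$.

\begin{defn}
Let $\Mod$ be the category of finitely generated $\fS$-modules $\fN$ with linear maps $F:\vp^*\fN\to\fN$ and $\psi:\fN\to\vp^*\fN$ such that $F\psi=E$ and $\psi F=E$. A \emph{Kisin module} is an object of $\Mod$ whose underlying module is reflexive.
\end{defn}

Since $\vp$ is flat, $\Mod$ is abelian, and $\mathrm{Ext}^i_\fS(\fN,\fS)$ is again an object, with the roles of $F$ and $\psi$ exchanged. For a Kisin module $\fM$ we have $\psi=EF^{-1}$, and $\fM/p$ and $\fM_\circ$ are torsion free over $\fS/p$ and $R_0$ respectively. The next lemma is of a standard type; compare \cite[\S4.2]{DLMS}.

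\begin{lem}\label{lem:tors}
Let $C\in\Mod$.
\begin{enumerate}
\item If $C$ is killed by $p^n$ and by a power of $u$, then it is killed by $u^{n(e+1)}$.
\item If $C$ is a torsion $\fS$-module, then it is killed by a power of $p$.
\item In general, $C[\frac1p]$ is projective over $\fS[\frac1p]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=\mathrm{Ann}(C)$. Then $\mathrm{Ann}(\vp^*C)=\vp(I)\fS$, so
\begin{equation}\label{eq:ann}
EI\subset\vp(I)\fS,\qquad E\vp(I)\subset I .
\end{equation}

(1) Filtering by the $p^iC$, we may assume $n=1$. Let $a$ be minimal with $u^a\in I$, and let $b=\lceil(a+e)/p\rceil$. Then $\vp(u^b)\in\vp(I)\fS$, so $u^b\in I$ by faithful flatness. Thus $a\le b$, which gives $a\le e+1$.

(2) Here $I\neq0$. If $I\subset(u^a)$, then $I\subset(u^{pa})$ by \eqref{eq:ann}. Hence the image of $I$ in $R_0$ is non-zero. Let $I'$ be the $p$-saturation of this image. Since $R_0/\vp(I')R_0$ is $p$-torsion free, \eqref{eq:ann} gives $I'\subset\vp(I')R_0$. The image of $I'$ in $R_0/p$ is non-zero and contained in its own $p$-th power, so it is the unit ideal. Therefore $I$ contains an element $p^c+ug$, and by \eqref{eq:ann} it contains
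\[
E\vp(E)\cdots\vp^{r-1}(E)\,\bigl(p^c+u^{p^r}\vp^r(g)\bigr)\qquad(r\ge1).
\]
Let $\mathfrak p\supset I$ be a prime not containing $p$. As $\fS/\mathfrak p$ is $u$-adically separated, the last factor is not in $\mathfrak p$ for large $r$. Thus $Y=V(I)\subset\mathrm{Spec}\,\fS[\frac1p]$ is covered by the pairwise disjoint sets $V(\vp^j(E))$. It has finitely many components, so it meets finitely many of them. But $\vp$ is surjective on spectra and $\vp^{-1}(Y)\subset Y\cup V(E)$. So if $Y$ meets $V(\vp^j(E))$, it meets $V(\vp^{j+1}(E))$. Hence $Y$ is empty.

(3) Apply (2) to $\mathrm{Ext}^i_\fS(C,\fS)$ for $i>0$, and use that $\fS$ is regular.
\end{proof}

Let $\cO_\cE$ be the $p$-adic completion of $\fS[\frac1u]$. An \emph{\'etale $\vp$-module} is a finite $\cO_\cE$-module $\cM$ with an isomorphism $F:\vp^*\cM\to\cM$; we put $\psi=EF^{-1}$. If $p\cM=0$, the Fitting ideals of $\cM$ over $\cO_\cE/p$ equal their own Frobenius powers, so $\cM$ is projective over $\cO_\cE/p$. Hence a $p$-torsion free \'etale $\vp$-module is projective. This applies to $\fM_\cE=\fM\otimes_\fS\cO_\cE$ for a Kisin module $\fM$. Moreover $\fM/p^n\subset\fM_\cE/p^n$ for all $n$, so $\fM=\fM[\frac1p]\cap\fM_\cE$.

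Let $\cM$ be a projective \'etale $\vp$-module. A \emph{model} of $\cM/p^n$ is a finitely generated $\fS$-submodule $\fN$ with $\fN[\frac1u]=\cM/p^n$, $F(\vp^*\fN)\subset\fN$ and $\psi(\fN)\subset\vp^*\fN$. We use minimal models, in the spirit of \cite{CL}.

\begin{lem}\label{lem:min}
Suppose that every $\cM/p^n$ has a model.
\begin{enumerate}
\item Each $\cM/p^n$ has a smallest model $\fN_n$, and $\fN_{n+1}$ maps onto $\fN_n$. In particular, $\cM^{\min}=\varprojlim\fN_n$ generates $\cM$ over $\cO_\cE$.
\item There is at most one Kisin module $\fM\subset\cM$ with $\fM_\cE=\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a model $\fN$. Its intersection with any other model is a model, and so contains $u^{n(e+1)}\fN$ by Lemma \ref{lem:tors}(1). Since $\vp^*$ commutes with intersections, the intersection of all models is a model. The image of $\fN_{n+1}$ in $\cM/p^n$ and the preimage of $\fN_n$ in $\fN_{n+1}$ are both models. So this image is $\fN_n$. The last claim follows from Nakayama's lemma.

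(2) Two such modules $\fM,\fM'$ both contain $\cM^{\min}$. So $\fM/(\fM\cap\fM')$ is torsion, and is killed by a power of $p$ by Lemma \ref{lem:tors}(2). Thus $\fM\subset\fM'[\frac1p]\cap\cM=\fM'$, and we conclude by symmetry.
\end{proof}

\section{Breuil-Kisin classification and connections}

The prism $(\fS,(E))$ covers the final object of the absolute prismatic topos of $R$. For $n=1,2$, let $\fS^{(n)}$ be its $(n+1)$-fold self-coproduct, with structure maps $p_0,\dots,p_n$. We view it as an $\fS$-algebra through $p_0$. By formal \'etaleness of $R_0$, it is the prismatic envelope obtained by adjoining, as an $\fa$-complete $\delta$-algebra, the elements
\[
x_{j,0}=\frac{p_j(u)-u}{E},\qquad x_{j,i}=\frac{p_j(t_i)/t_i-1}{E}\qquad(1\le j\le n,\ 1\le i\le m).
\]
This envelope is $\fa$-completely faithfully flat over $\fS$, and its formation commutes with completed base change \cite[Proposition 3.13]{BS1}; see also \cite[\S3.1]{DLMS} and \cite[\S1.1]{IKY}. As $\fS$ is noetherian, each $p_j$ is flat, and $p_j^*N$ is $\fa$-adically complete for every finite $\fS$-module $N$ \cite[Tag 0912]{St}. The maps $p_j$ agree modulo $E$, and $p_j(E)/E$ is a unit. Let $J$ be the kernel of the diagonal map $\fS^{(n)}\to\fS$, so that $\fS^{(n)}=\fS\oplus J$.

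\begin{defn}
A \emph{pre-descent datum} on a Kisin module $\fM$ is an $\fS^{(1)}$-linear map $\ep:p_1^*\fM\to p_0^*\fM$ which is the identity modulo $J$. It is a \emph{descent datum} if it commutes with $F$ and satisfies the cocycle condition over $\fS^{(2)}$; it is then automatically invertible. A \emph{Kisin crystal} is a Kisin module with a descent datum. It is called projective, or free, if the underlying module is.
\end{defn}

By flatness, the kernel of a morphism of Kisin crystals is a Kisin crystal. We use the following two results.

\begin{thm}\label{thm:class}\leavevmode
\begin{enumerate}
\item \emph{(\cite[Proposition 2.7, Corollary 3.8]{BS2})} There is an exact anti-equivalence, compatible with $R\to\cO_L$, between lattices and projective \'etale $\vp$-modules with a descent datum over the $p$-adic completion of $\fS^{(1)}[\frac1E]$. For a Kisin crystal $\fM$, let $T(\fM)$ be the lattice attached to $\fM_\cE$.
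\item \emph{(\cite[Theorem 1.4.4, \S5.4]{ALB}; cf.\ \cite[\S3.5]{DLMS})} There is an anti-equivalence $G\mapsto\fM^*(G)$ from $p$-divisible groups over $R$ to projective Kisin crystals, and $T(\fM^*(G))\cong T_p(G)$ naturally.
\end{enumerate}
\end{thm}

The admissibility condition of \cite{ALB} is automatic here. It is local for the quasi-syntomic topology and holds over perfectoid rings, and adjoining $p$-power roots of $\varpi$ and the $t_i$ gives a perfectoid quasi-syntomic cover of $R$.

We now reduce descent data to connections. For projective modules and $p>2$, this parallels Kim's classification \cite{Kim}. Let
\[
D^{(n)}=\fS\oplus\Omega,\qquad\Omega=\bigoplus_{1\le j\le n,\ 1\le i\le m}R_0\,\eta_{j,i},
\]
with $\Omega^2=0$, $u\Omega=0$ and $\vp(\eta_{j,i})=p\eta_{j,i}$. Then $(D^{(n)},(E))$ is a bounded prism. The maps $g\mapsto g+p\sum_i\partial_i(g|_{u=0})\eta_{j,i}$ from $\fS$ to $D^{(n)}$ commute with $\vp$, and they agree with the inclusion modulo $E$. Together with the inclusion they define a surjection $\rho:\fS^{(n)}\to D^{(n)}$, with $\rho(x_{j,0})=0$ and $\rho(x_{j,i})=\eta_{j,i}$. Let $J'=\ker\rho$, so that $J/J'=\Omega$. Nilpotence statements like the following one appear in \cite[\S5.2]{ALB} and \cite{Ito}.

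\begin{lem}\label{lem:J}
We have $\vp(J)\subset EJ$. The operator $\vp_1=\vp/E$ on $J$ preserves $J'$, and $\vp_1^{2r}(J')\subset\fa^rJ$ for all $r\ge1$.
\end{lem}

\begin{proof}
For $r\ge1$ write $\vp^r(E)=E^{p^r}+pc_r$. Evaluating at $u=0$ shows that $c_r$ is a unit. Hence $p$ and $\vp^r(E)$ are non-zero-divisors on the flat $R$-algebra $\fS^{(n)}/E$.

Let $x=x_{j,i}$ and $z=Ex$. Put $\lambda=u$ if $i=0$, and $\lambda=1$ otherwise. Then
\begin{equation}\label{eq:z}
\vp^r(E)\vp^r(x)=(\lambda+z)^{p^r}-\lambda^{p^r}.
\end{equation}
So $x$ lies in the ideal of those $y$ with $\vp^r(y)\in(E)$ for all $r\ge1$. This ideal is closed, $p$-saturated and $\vp$-stable, hence $\delta$-stable. It therefore contains $J$, and $\vp(J)\subset(E)\cap J=EJ$. Since $E$ acts on $\Omega$ as $p$, the operator $\vp_1$ preserves $J'$ and induces on $\Omega$ the semilinear map fixing each $\eta_{j,i}$.

Let $J_2=\{y\in J:\vp_1(y)\in EJ\}$. This ideal contains $J^2$, and $J/J_2$ has no $p$-torsion and no $E$-torsion, by the first paragraph. Modulo $J^2$ we have $\vp^r(x)\equiv p^r\delta^r(x)$ and $\vp(\delta^{r-1}(x))\equiv p\,\delta^r(x)$. Dividing \eqref{eq:z} by $p^r$ in $J/J_2$ gives $\vp^r(E)\delta^r(x)\equiv\lambda^{p^r-1}Ex$. Substituting for $\vp^r(E)$ and dividing by $E$, we get
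\[
c_r\,\vp_1(\delta^{r-1}(x))\equiv\lambda^{p^r-1}x-E^{p^r-1}\delta^r(x)\pmod{J_2}.
\]
The elements $\delta^{r-1}(x)$ span $J$ modulo $\fa J+J^2$. Therefore
\[
\vp_1(J)\subset\sum_{j,\ i\ge1}\fS x_{j,i}+\fa J+J_2 .
\]
For $y\in J'$ it follows that $\vp_1^2(y)\equiv\sum_{j,\,i\ge1}a_{j,i}\vp_1(x_{j,i})$ modulo $\fa J$, with $a_{j,i}\in\fS$. Applying $\rho$ shows that $a_{j,i}\in\fa$. Thus $\vp_1^2(J')\subset\fa J\cap J'=pJ'+uJ$. By induction, $\vp_1^{2r}(J')\subset p^rJ'+u\fa^{r-1}J$.
\end{proof}

A \emph{connection} on an $R_0$-module is an $m$-tuple of additive endomorphisms with $\nabla_i(gx)=g\nabla_i(x)+\partial_i(g)x$. A \emph{$p$-connection} is an $m$-tuple with $\theta_i(gx)=g\theta_i(x)+p\partial_i(g)x$. We impose no integrability condition, and we often drop the index $i$. A $p$-connection $\theta$ on $N$ gives a connection on $\vp^*N$ by
\[
\theta_i^\vp(g\otimes x)=\partial_i(g)\otimes x+g\otimes\theta_i(x).
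\]
For a Kisin module $\fM$, a connection $\nabla$ on $\vp^*\fM_\circ$ gives a $p$-connection $F\nabla\psi$ on $\fM_\circ$. We call a $p$-connection $\theta$ on $\fM_\circ$ \emph{horizontal} if $\theta=F\theta^\vp\psi$.

The base change along $\rho$ of a pre-descent datum $\ep$ has the form $x\mapsto x+\sum_i\theta_i(x)\eta_{1,i}$, for a $p$-connection $\theta=\theta(\ep)$ on $\fM_\circ$. For Kisin modules $\fM,\fN$ and an $\fS^{(n)}$-linear map $c:p_j^*\fM\to p_0^*\fN$, put
\[
\Phi(c)=p_0^*(F)\circ\vp^*(c)\circ p_j^*(F)^{-1}:\ p_j^*\fM\to p_0^*\fN[\tfrac1E].
\]

\begin{prop}\label{prop:conn}
Let $\ep$ be a pre-descent datum on a Kisin module $\fM$, and let $\theta=\theta(\ep)$.
\begin{enumerate}
\item $\Phi(\ep)$ is a pre-descent datum with $p$-connection $F\theta^\vp\psi$. In particular, the $p$-connection of a descent datum is horizontal.
\item If $\theta$ is horizontal, then it is the $p$-connection of a descent datum.
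\item A morphism in $\Mod$ between Kisin crystals which commutes with their $p$-connections is a morphism of Kisin crystals.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Modulo $E$ we have $p_0=p_1$, and $\vp^*(\ep)$ is the identity because $\vp(J)\subset(E)$. So $p_0^*(F)\vp^*(\ep)p_1^*(\psi)$ vanishes modulo $E$, and $\Phi(\ep)$ takes values in $p_0^*\fM$. Over $D^{(1)}$, the map $\vp^*(\ep)$ is $y\mapsto y+p\sum_i\theta_i^\vp(y)\eta_{1,i}$. Hence
\[
E\,\Phi(\ep)(x)=Ex+p\sum_iF\theta_i^\vp\psi(x)\,\eta_{1,i}
\]
in $\fM\otimes_\fS D^{(1)}$. This module is $E$-torsion free, and (1) follows.

Let $I_r$ be the ideal generated by $\vp_1^r(J')$, so that $\vp(I_r)\subset EI_{r+1}$. If $c$ has image in $I_r\,p_0^*\fN$, then $\Phi(c)$ has image in $I_{r+1}\,p_0^*\fN$. By Lemma \ref{lem:J},
\begin{equation}\label{eq:contr}
\rho^*(c)=0\quad\Longrightarrow\quad\rho^*\Phi^r(c)=0\text{ for all }r,\text{ and }\Phi^r(c)\to0\ \fa\text{-adically}.
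\end{equation}

(3) For such a morphism $g$, the map $c=\ep_\fN\circ p_1^*g-p_0^*g\circ\ep_\fM$ satisfies $\rho^*(c)=0$ and $\Phi(c)=c$. So $c=0$.

(2) Apply \eqref{eq:contr} to $\Phi(\ep)-\ep$. The sequence $\Phi^r(\ep)$ converges to a pre-descent datum $\ep'$ with $\Phi(\ep')=\ep'$ and $\theta(\ep')=\theta$. Let $\ep'_{ab}$ be its pull-back to $\fS^{(2)}$ along $(p_a,p_b)$. Over $D^{(2)}$ it is $x\mapsto x+\sum_i\theta_i(x)(\eta_{b,i}-\eta_{a,i})$, where $\eta_{0,i}=0$. So $c=\ep'_{01}\ep'_{12}-\ep'_{02}$ satisfies $\rho^*(c)=0$ and $\Phi(c)=c$. Thus $c=0$.
\end{proof}

\section{Construction of Kisin crystals}

The next proposition is proved in \cite{DLMS} when $R$ is the $p$-adic completion of an \'etale algebra over a torus. We give a proof for all base rings, using the intersection of \cite[\S4]{LM}.

\begin{prop}\label{prop:exist}
If $T$ is a crystalline lattice with Hodge-Tate weights in $[0,1]$, then $T\cong T(\fM)$ for a Kisin crystal $\fM$.
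\end{prop}

\begin{proof}
Let $\cM$ be the \'etale $\vp$-module of $T$, with its descent datum $\ep$. A subscript $L$ denotes the corresponding objects over $\cO_L$. The ring $\fS_L=\cO_{L_0}[\![u]\!]$ is the completed local ring of $\fS$ at $\fa$, and
\begin{equation}\label{eq:int}
(\fS/p^n)[\tfrac1u]\cap\fS_L/p^n=\fS/p^n .
\end{equation}
Over $\cO_L$ the lattice $T$ is a Tate module. So Theorem \ref{thm:class} gives a free Kisin crystal $\fM_L\subset\cM_L$ spanning $\cM_L$. Inside $\cM_L/p^n$ and $\cM_L$, put
\[
\fM_n=\cM/p^n\cap\fM_L/p^n,\qquad\fM=\varprojlim\fM_n=\cM\cap\fM_L .
\]

Embedding $\cM/p^n$ in a finite free $(\fS/p^n)[\frac1u]$-module and using \eqref{eq:int}, we see that $\fM_n$ is finitely generated. It is the kernel of $\cM/p^n\to C_n$, where $C_n=(\cM_L/p^n)/(\fM_L/p^n)$ is $\fa$-power torsion. For each of $\vp,p_0,p_1$, the map for $\cO_L$ is the completed base change of the map for $R$. So the pull-backs of $C_n$ along the two maps agree. By flatness, $F$, $\psi$ and $\ep$ preserve $\fM_n$. In particular $\fM_n$ is a model of $\cM/p^n$.

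We have $\fM\cap p^n\cM=p^n\fM$, so $\fM/p^n\subset\fM_n$. Since $\fM$ is $p$-adically separated, it is finitely generated, and it is an object of $\Mod$. It contains $\cM^{\min}$. So $\fM_\cE\to\cM$ is bijective modulo $p$, and hence bijective. The module $\fM[\frac1p]$ is projective by Lemma \ref{lem:tors}(3), and $\fM/p$ is torsion free over $\fS/p$. Thus the torsion free module $\fM$ satisfies $(S_2)$, and is a Kisin module. Lemma \ref{lem:min}(2) over $\cO_L$ now gives $\fM\otimes_\fS\fS_L=\fM_L$.

It remains to see that $\ep$ preserves $\fM$. As $\fM[\frac1p]$ is projective, multiplication by some $p^c$ on $\fM$ factors as $\fM\xrightarrow{\sigma}\fS^r\to\fM$. By \eqref{eq:int}, $\sigma$ maps $\fM_n$ into $(\fS/p^n)^r$. So $p^c\fM_n\subset\fM/p^n$ for all $n$. Since $\fM\cap p^c\cM=p^c\fM$, the image of $\fM_{n+c}$ in $\fM_n$ is exactly $\fM/p^n$. Hence $\ep$ preserves each $\fM/p^n$, and in the limit it preserves $\fM$. The required identities hold because they hold on each $\cM/p^n$.
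\end{proof}

We next resolve Kisin crystals by free ones. Without descent data this is easy; compare \cite[Lemma 2.3.4]{Kis}.

\begin{lem}\label{lem:free}
Every Kisin module $\fM$ admits a surjection $\pi:\fP\to\fM$ in $\Mod$ with $\fP$ free.
\end{lem}

\begin{proof}
Choose a surjection $\tau:A\to\fM$ with $A$ free of rank $r$, and let $\beta=\vp^*\tau$. On $\fP=A\oplus\vp^*A$ define
\[
\pi=(\tau,F\beta):\fP\to\fM,\qquad\pi'=(\psi\tau,\beta):\fP\to\vp^*\fM .
\]
Then $\pi\circ\mathrm{diag}(E,1)=F\pi'$. Since $\beta$ is surjective, both $\pi'$ and $\vp^*\pi$ are isomorphic over $\vp^*\fM$ to $(\beta,0):\vp^*A\oplus\fS^r\to\vp^*\fM$. So there is an isomorphism $g:\vp^*\fP\to\fP$ with $\pi'g=\vp^*\pi$. Take $F_\fP=\mathrm{diag}(E,1)\circ g$.
\end{proof}

The map $b$ in the next proof is in the spirit of the construction of universal connections in \cite{NR}.

\begin{thm}\label{thm:res}
Every Kisin crystal $\fM$ is a quotient of a free Kisin crystal.
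\end{thm}

\begin{proof}
\emph{Step 1: enlarging the module.} Take $\pi:\fP\to\fM$ as in Lemma \ref{lem:free}. Let $l=(m+1)\,\mathrm{rank}\,\fP$, and let $\fP^+=\fP\oplus\fS^l\oplus\fS^l$ with
\[
F=\begin{pmatrix}F_\fP&0&0\\0&0&1\\0&E&0\end{pmatrix},\qquad
\psi=\begin{pmatrix}\psi_\fP&0&0\\0&0&1\\0&E&0\end{pmatrix}.
\]
Extend $\pi$ by zero. Write $B=\vp^*\fP^+_\circ=B_1\oplus B_2\oplus B_3$; block matrices refer to this decomposition. The kernel of $B\to\vp^*\fM_\circ$ has the form $B'=B_1'\oplus B_2\oplus B_3$.

Let $\theta_\fM$ be the $p$-connection of $\fM$. Since $B_1$ is free, $\theta_\fM^\vp$ lifts to a connection on $B_1$. Adding the trivial connection $\partial$ on $B_2$ and $B_3$, we get a connection $\nabla^0$ on $B$. As $\theta_\fM$ is horizontal, $\nabla^1=(F\nabla^0\psi)^\vp$ also lifts $\theta_\fM^\vp$, and it is again $\partial$ on $B_2$ and $B_3$. So $\gamma=\nabla^1-\nabla^0$ lies in $\mathrm{Hom}(B_1,B_1')^m$.

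Choose a basis of $B_1$, and use it to identify $B_2$ with $B_1^{m+1}$. For $\alpha\in\mathrm{Hom}(B_1,B_1')^m$, define $b:B_1\to B_2$ and $a_\alpha:B_2\to B_1'$ by
\[
b(x)=(x,t_1x,\dots,t_mx),\qquad a_\alpha(y_0,\dots,y_m)=\sum_{i=1}^m\alpha_i(t_i^{-1}y_i-y_0).
\]
Then $a_\alpha\circ b=0$ and $a_\alpha\circ\partial_i\circ b=\alpha_i$. Put
\[
h_\alpha=\begin{pmatrix}1&a_\alpha&0\\0&1&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\b&1&0\\0&0&1\end{pmatrix}.
\]
This is an automorphism of $B$ over $\vp^*\fM_\circ$. Its first row is $(1,a_\alpha,0)$, and the first column of its inverse is $(1,-b,0)^t$. Hence
\begin{equation}\label{eq:alpha}
(h_\alpha\nabla^1h_\alpha^{-1}-\nabla^0)_{11}=\gamma-\alpha .
\end{equation}

\emph{Step 2: a fixed point problem.} We claim that there are $\alpha$ and $X\in\mathrm{Hom}(B,B')^m$ such that
\begin{equation}\label{eq:fix}
\nabla^0+X=h_\alpha(\nabla^1+Y)h_\alpha^{-1},\qquad\text{where }Y=\vp^*(FX\psi).
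\end{equation}
Let $\Sigma$ be the set of pairs $(\alpha,X)$ for which $X_{11}=0$ and the third row of $X$ is divisible by $p$. It is a submodule of a finite free $R_0$-module of matrices, so it is complete for the induced $p$-adic metric. On $\Sigma$ we have
\begin{equation}\label{eq:Y}
Y=\vp^*\begin{pmatrix}0&pF_\fP X_{13}&F_\fP X_{12}\\X_{31}\psi_\fP&pX_{33}&X_{32}\\pX_{21}\psi_\fP&p^2X_{23}&pX_{22}\end{pmatrix}.
\end{equation}
Let $Z=h_\alpha(\nabla^1+Y)h_\alpha^{-1}-\nabla^0$. It is the difference of two connections lifting $\theta_\fM^\vp$, so it lies in $\mathrm{Hom}(B,B')^m$. Define
\[
\Xi(\alpha,X)=(\alpha+Z_{11},\ Z-Z_{11}).
\]
The third row of $Z$ is the third row of $Y$ multiplied by $h_\alpha^{-1}$. It is divisible by $p$, so $\Xi$ preserves $\Sigma$. A fixed point of $\Xi$ solves \eqref{eq:fix}. By \eqref{eq:alpha},
\begin{equation}\label{eq:new}
\alpha+Z_{11}=\gamma+(h_\alpha Yh_\alpha^{-1})_{11}.
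\end{equation}

Take two points of $\Sigma$ which agree modulo $p^r$, with $r\ge0$. All their iterates under $\Xi$ then agree modulo $p^r$. We follow the blocks modulo $p^{r+1}$.
\begin{itemize}
\item From the first iterate on, the third rows of $X$ agree, because of the factor $p$ in the third row of \eqref{eq:Y}. Then the upper left $2\times2$ parts of $Y$ agree. These parts are divisible by $p$, so the upper left parts of $h_\alpha Yh_\alpha^{-1}$ agree as well.
\item From the second iterate on, the $\alpha$'s agree, by \eqref{eq:new}.
\item From the third iterate on, the blocks $X_{12},X_{21},X_{22}$ therefore agree. By \eqref{eq:Y}, so do the full matrices $Y$.
\item From the fourth iterate on, all blocks agree.
\end{itemize}
Thus $\Xi^4$ is a contraction. Its unique fixed point is fixed by $\Xi$, which proves the claim.

\emph{Step 3: conclusion.} Lift $b$ to a map $\vp^*\fP\to\fS^l$, and lift $a_\alpha$ to a map $\fS^l\to\ker(\vp^*\fP\to\vp^*\fM)$. The latter is possible because this kernel maps onto $B_1'$. We obtain an automorphism $h$ of $\vp^*\fP^+$ over $\vp^*\fM$ which lifts $h_\alpha$. Give $\fP^+$ the new structure $F^+=Fh$, $\psi^+=h^{-1}\psi$. Then $\pi$ is still a morphism of Kisin modules.

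The $p$-connection $\theta=F(\nabla^0+X)\psi$ lifts $\theta_\fM$, and $\theta^\vp=\nabla^1+Y$. So \eqref{eq:fix} gives $F^+\theta^\vp\psi^+=\theta$. Since $\fP^+$ is free and $J\to\Omega$ is surjective, $\theta$ comes from a pre-descent datum. By Proposition \ref{prop:conn}, it comes from a descent datum, and $\pi$ is a morphism of Kisin crystals.
\end{proof}

\section{Proof of the main theorem}

Call a $\Q_p$-representation $V$ of $\cG_R$ \emph{stably Barsotti-Tate} if $V\oplus V_p(H)\cong V_p(G)$ for some $p$-divisible groups $G,H$ over $R$.

\begin{lem}\label{lem:stable}
Let $0\to V_1\to V_2\to V_3\to0$ be exact, with $V_2$ stably Barsotti-Tate. Then $V_1$ is stably Barsotti-Tate if and only if $V_3$ is.
\end{lem}

\begin{proof}
By Cartier duality, the property is preserved by $V\mapsto V^\vee(1)$. So we may assume it for $V_1$ and prove it for $V_3$. Add a rational Tate module to $V_1$ and $V_2$, and then another to $V_2$ and $V_3$. This reduces us to the case $V_1=V_p(G_1)$ and $V_2=V_p(G_2)$.

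By Tate's full faithfulness theorem \cite[Theorem 4]{Tate}, a non-zero multiple of $V_1\to V_2$ comes from a homomorphism $G_1\to G_2$. Let $d:\fA\to\fB$ be the corresponding map of projective Kisin crystals, where $\fA=\fM^*(G_2)$ and $\fB=\fM^*(G_1)$. Then $T(\ker d)[\frac1p]\cong V_3$, and the cokernel of $d$ is a torsion module. By Lemma \ref{lem:tors}(2), we have $p^c\fB\subset d(\fA)$ for some $c$.

The kernel of $(d,-p^c):\fA\oplus\fB\to\fB$ is a Kisin crystal, and its second projection is onto $\fB$. By Theorem \ref{thm:res}, it is a quotient of a free Kisin crystal $\fQ$. This gives morphisms $f:\fQ\to\fA$ and $g:\fQ\to\fB$, with $df=p^cg$ and $g$ surjective. Hence
\[
\fP=\ker\bigl((d,g):\fA\oplus\fQ\to\fB\bigr)
\]
is a projective Kisin crystal. The morphism
\[
\ker d\oplus\fQ\to\fP,\qquad(x,y)\mapsto(x-f(y),\,p^cy)
\]
becomes an isomorphism after inverting $p$. So $V_3\oplus T(\fQ)[\frac1p]\cong T(\fP)[\frac1p]$. Both $T(\fQ)$ and $T(\fP)$ are Tate modules by Theorem \ref{thm:class}(2).
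\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $T=T(\fM)$ by Proposition \ref{prop:exist}. The ring $\fS$ is regular of dimension $n+1$, so the reflexive module $\fM$ has projective dimension at most $n-1$. Applying Theorem \ref{thm:res} to $\fM$ and to the successive kernels gives an exact sequence
\[
0\to\fP_{n-1}\to\cdots\to\fP_0\to\fM\to0
\]
in which the $\fP_i$ are projective Kisin crystals. Theorem \ref{thm:class} turns it into the sequence in (2). Invert $p$ in that sequence and break it into short exact sequences. Lemma \ref{lem:stable}, applied from right to left, shows that $T[\frac1p]$ is stably Barsotti-Tate. This is (1).
\end{proof}

\section{The isogeny category of $p$-divisible groups}\label{sec:isog}

In this section we prove Theorem \ref{thm:sharp} and Corollary \ref{cor:karoubi}. For completeness, we first recover the known Theorem \ref{thm:known} for all base rings.

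\begin{proof}[Proof of Theorem \ref{thm:known}]
It suffices to show that every Kisin module $\fM$ is projective. It is free at the height two prime $\fa$, which settles the case $\dim R=1$. Suppose $e<p$, and let $i>0$. Let $I$ be the annihilator of $\mathrm{Ext}^i_\fS(\fM,\fS)/p$. Its image $\bar I$ in $\fS/\fa$ is non-zero. Comparing coefficients of $u^e$ modulo $p$ in the first inclusion of \eqref{eq:ann} gives $\bar I\subset\bar I^p$. So $I$ is the unit ideal, and $\mathrm{Ext}^i_\fS(\fM,\fS)=0$.
\end{proof}

From now on assume $e\ge p$ and $\dim R\ge2$. We construct a non-projective Kisin crystal whose lattice is irreducible modulo $p$. Choose a height one prime $\mathfrak q$ of $R_0/p$, and $s\in R_0$ whose image is a uniformizer at $\mathfrak q$. Write $E=pc_0+c_1u^e$ with $c_0\in W[\![u]\!]^\times$ and $c_1\in W^\times$. With $v=\vp(c_0)/c_0$, the hypothesis $e\ge p$ lets us write
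\[
\vp(E)=vE-wu^p,\qquad w\in u^{e-p}\,W[\![u]\!]^\times .
\]
Let $S=\{(z,x,y)\in\fS^3:Ez+ux+sy=0\}$. This module is reflexive of rank $2$. It is not projective, because $E,u,s$ is a regular sequence generating a proper ideal. We have
\[
\vp^*S=\{(z,x,y)\in\fS^3:vEz+u^p(x-wz)+\vp(s)y=0\}.
\]
Hence the maps
\begin{align*}
\iota&:\fS^2\to S,&(x,y)&\mapsto(-ux-sy,\,Ex,\,Ey),\\
\kappa&:\vp^*S\to\fS^2,&(z,x,y)&\mapsto(y,\,x-wz)
\end{align*}
are injective, with cokernels killed by $E$.

Let $f=3$. If $e>p$ or $R_0$ is complete local, we also allow $f=2$. Put $\fM=\bigoplus_{i=1}^f\fM^i$, with $\fM^i=\fS^2$ for $i<f$ and $\fM^f=S$. Reading indices modulo $f$, define $F:\vp^*\fM^i\to\fM^{i+1}$ to be $\kappa$ for $i=f$, to be $\iota$ for $i=f-1$, and to be multiplication by $E$ for $(f,i)=(3,1)$. Then $\fM$ is a non-projective Kisin module of rank $2f$. The matrix of $\vp_\fM^f$ on $\fM^1$ is
\begin{equation}\label{eq:mat}
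\bigl(\vp^2(E)\bigr)^{f-2}\begin{pmatrix}0&\vp(E)\\vE&w\,\vp(s)\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:exdd}
$\fM$ admits a descent datum.
\end{lem}

\begin{proof}
Write $p_1(E)=E+Ej_1$, $p_1(u)=u+Ej_2$ and $p_1(s)=s+Ej_3$, with $j_1,j_2,j_3\in J$. Then
\[
(z,x,y)\mapsto(z+j_1z+j_2x+j_3y,\,x,\,y)
\]
is a pre-descent datum on $S$. So $\fM$ has a pre-descent datum $\ep$. Let $\theta^{(r)}=\theta(\Phi^r(\ep))$. By Proposition \ref{prop:conn}(1),
\[
\theta^{(r+1)}-\theta^{(r)}=F\,\vp^*(\theta^{(r)}-\theta^{(r-1)})\,\psi .
\]
This difference therefore takes values in the span of $\vp_\fM^r(\fM_\circ)$.

Let $\fb=pR_0$ if $f=3$ or $e>p$, and let $\fb$ be the maximal ideal of $R_0$ otherwise. Then $R_0$ is $\fb$-adically complete, $\vp(\fb)\subset\fb$, and \eqref{eq:mat} vanishes modulo $(\fb,u)$. So $\vp_\fM^{2f}(\fM_\circ)\subset\fb\fM_\circ$. By the Artin-Rees lemma, $\theta^{(r)}$ converges $\fb$-adically, and the limit is horizontal.

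The $p$-connections of pre-descent data form a coset of an $R_0$-submodule of the finite module $\mathrm{End}(\fM_\circ)^m$. Such a coset is closed, so the limit comes from a pre-descent datum. Now apply Proposition \ref{prop:conn}(2).
\end{proof}

\begin{lem}\label{lem:irr}
The \'etale $\vp$-module $\fM_\cE/p$ is simple.
\end{lem}

\begin{proof}
Let $\mathbb E=\mathrm{Frac}(R_0/p)(\!(u)\!)$, $q=p^f$ and $\cV^i=\fM^i\otimes_\fS\mathbb E$. Let $\nu:\mathbb E^\times\to\Z$ send a series to the $\mathfrak q$-adic valuation of its leading coefficient. Suppose that $\vp_\fM^f$ acts on a line and multiplies a basis vector by $\mu\neq0$. The class of $\nu(\mu)$ in $\Z/(q-1)$ does not depend on the basis vector. We call it the \emph{invariant} of the line.

By \eqref{eq:mat}, the $\vp_\fM^f$-stable lines in $\cV^1$ are spanned by the vectors $(z,1)$ with
\[
vEz^{q+1}+ws^pz-\vp(E)=0 .
\]
The $u$-adic Newton polygon has vertices $(0,pe)$, $(1,e-p)$ and $(q+1,e)$. Its second slope $p/q$ is not an integer. So there is exactly one root in $\mathbb E$, and it has positive valuation. The corresponding line $\cL^1$ has invariant $\nu(s^p)=p$. The determinant of \eqref{eq:mat} modulo $p$ lies in $k(\!(u)\!)$, so $\cV^1/\cL^1$ has invariant $-p$.

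The map $\vp_\fM$ sends stable lines in $\cV^i$ to stable lines in $\cV^{i+1}$, and does so bijectively since its $f$-th iterate fixes them. So each $\cV^i$ has a unique stable line $\cL^i$. The invariants of $\cL^i$ and $\cV^i/\cL^i$ are $p^i$ and $-p^i$, and the classes $p,\dots,p^f$ are distinct and non-zero modulo $q-1$.

Thus, under $\vp_\fM^f$, the socle of $\bigoplus\cV^i$ is $\cL=\bigoplus\cL^i$, and each of $\cL$ and $\bigoplus\cV^i/\cL^i$ is a sum of pairwise non-isomorphic lines. These lines are permuted cyclically by $\vp_\fM$. Therefore $\cL$ is the only non-zero proper $\vp_\fM$-stable subspace of $\bigoplus\cV^i$.

Let $\cW$ be a non-zero proper \'etale $\vp$-submodule of $\fM_\cE/p$. Both $\cW$ and the quotient are projective over $\cO_\cE/p$, so $\cW=(\fM_\cE/p)\cap\cL$. Hence $\cW$ is the sum of its intersections with the $\cL^i$. In particular, $\cL^1$ descends to an invertible $\cO_\cE/p$-module on which $\vp_\fM^f$ linearizes to an isomorphism. This module becomes free over the factorial ring $(R_0/p)_{\mathfrak q}[\![u]\!][\frac1u]$, and $\nu$ vanishes on the units of that ring. So $\cL^1$ has invariant $0$, a contradiction.
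\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Give $\fM$ a descent datum by Lemma \ref{lem:exdd}, and let $T=T(\fM)$. This lattice has rank $2f$. By Theorems \ref{thm:res} and \ref{thm:class}, it embeds in a Tate module, so it is crystalline with Hodge-Tate weights in $[0,1]$. By Lemma \ref{lem:irr}, there is no stable lattice strictly between $pT$ and $T$. So every stable lattice in $T[\frac1p]$ is of the form $p^aT$.

If $T[\frac1p]\cong V_p(G)$, then $T\cong T_p(G)$, and so $\fM_\cE\cong\fM^*(G)_\cE$. Lemma \ref{lem:min}(2) then shows that $\fM\cong\fM^*(G)$ is projective, which is false.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:karoubi}]
The functor $V_p$ is fully faithful on the isogeny category by Tate's theorem. Its target is closed under direct summands, and by Theorem \ref{thm:main}(1) every object of the target is a summand of some $V_p(G)$. This proves the first claim. The target is abelian, and abelian categories are idempotent complete. So the isogeny category is abelian exactly when $V_p$ is essentially surjective. By Theorems \ref{thm:known} and \ref{thm:sharp}, this happens exactly when $e\le p-1$ or $\dim R=1$.
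\end{proof}

\end{document}
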